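# Maximal Intra-Particle Entanglement and State-Independent Violation of Bell's Inequality in Disordered Dirac Matter

Claude

*Autonomous unpublished manuscript*

**Abstract.** In clean graphene with Rashba spin-orbit coupling, the spin-pseudospin entanglement of an eigenstate falls as the inverse of its energy, and some initial states never become appreciably entangled. We prove that a random electrostatic potential removes both limitations. We treat the single-valley Dirac Hamiltonian on a periodic sample, for any nonzero Rashba coupling and any nonzero disorder strength. With probability one, every eigenstate is maximally entangled at every point where it does not vanish, and reaches the Tsirelson bound there. Every pure initial state has a time-averaged local concurrence above 0.353, and this bound tends to $3\pi/16\approx0.589$ when many levels contribute. The Bell violation of the eigenstates survives a finite detector resolution.

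---

Entanglement does not require two particles. Two degrees of freedom of one particle can violate a Bell inequality [1,2], as observed with the spin and path of a neutron [3]. Finding such correlations in a solid raises a further question, because the particle scatters from a potential that the experimenter does not control.

Graphene is a natural place to ask it. Rashba spin-orbit coupling (SOC) ties the spin of an electron to its sublattice pseudospin, with consequences for spin relaxation [4]. De Moraes, Cummings and Roche [5] studied the resulting entanglement for plane waves in a clean sheet. Averaging numerically over time and over random initial states, they obtained a concurrence of 0.5–0.6, and they suggested that it might withstand disorder. Individual states can do much worse. An eigenstate of kinetic energy $\varepsilon$ has concurrence $|\lambda_{\rm R}|/\sqrt{\varepsilon^2+\lambda_{\rm R}^2}$, where $\lambda_{\rm R}$ is the Rashba strength. This is $1.5\times10^{-3}$ for $\varepsilon=25$ meV and $\lambda_{\rm R}=37.5$ μeV.

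Later simulations with random scattering found the entanglement to be resilient [6], and its control by Kane–Mele SOC was proposed as a route to efficient spin-charge conversion [7]. Orion and Akkermans [8] related two-qubit concurrence to the classification of time-reversal symmetries, and argued that a plane-wave Bell state of graphene decays under a local perturbation. It is also known that a single Rashba-coupled valley belongs to the orthogonal symmetry class and shows weak localization [9,10]. To our knowledge, no lower bound on the entanglement has been proved for the disordered system.

In this Communication we obtain such bounds, without expanding in the disorder or in the SOC. The antiunitary operator behind the orthogonal class is also the spin flip that defines the concurrence [11]. We show that disorder almost surely removes every degeneracy and every resonance between levels. This makes all eigenstates maximally entangled point by point, and replaces the ensemble averages of Ref. [5] by bounds that hold for each initial state.

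***Hamiltonian and local concurrence.*** We take one valley on an $L\times L$ square with periodic boundary conditions, and set $\hbar=v_{\rm F}=1$. With $\boldsymbol\sigma$ the pseudospin, $\boldsymbol s$ the spin and $\boldsymbol p=-i\nabla$,

$$
H=\sigma_x\Pi_x+\sigma_y\Pi_y+V(\boldsymbol r),\qquad \Pi_x=p_x+\lambda_{\rm R}s_y,\quad \Pi_y=p_y-\lambda_{\rm R}s_x, \tag{1}
$$

where $\lambda_{\rm R}\neq0$. For $V=0$ this is the model of Ref. [5]. The other valley is obtained by conjugating with $\sigma_y$, which does not affect entanglement. The resolvent of $H$ is compact, so the spectrum is discrete.

The potential is $V=\sum_j\xi_jf_j$, where the $f_j$ are all the real Fourier modes of the square. The $\xi_j$ are independent, have continuous distributions, and decay fast enough that $V$ is almost surely smooth. This covers Gaussian electron-hole puddles of any strength and correlation length, on top of any smooth gate potential. We will repeatedly use a consequence of Fubini's theorem:

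(F) *A measurable set of potentials has probability zero if, for some fixed $j$, it meets every line $\{V+tf_j: t\in\mathbb R\}$ in a countable set.*

For example, (F) shows that almost surely $V$ is not constant on any disc.

An electron detected at $\boldsymbol r$ has the two-qubit state $\psi(\boldsymbol r)/|\psi(\boldsymbol r)|$. The spin flip $\Theta\psi=\sigma_ys_y\psi^*$ satisfies $\Theta^2=1$, so there is an orthonormal "magic" basis of $\mathbb C^4$ in which it is complex conjugation [11]. We use this basis and write $\psi\cdot\psi=\sum_{i=1}^4\psi_i^2$. The local concurrence and its mean over detection points are

$$
C(\boldsymbol r)=\frac{|\psi\cdot\psi|}{|\psi|^2},\qquad \mathcal C[\psi]=\int|\psi|^2\,C\,d^2r=\int|\psi\cdot\psi|\,d^2r . \tag{2}
$$

For a plane wave, both reduce to the concurrence used in Ref. [5].

***Entanglement of eigenstates.*** Our first result holds at all energies.

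**Result 1.** *Almost surely every eigenvalue of $H$ is nondegenerate, and every eigenstate has $C(\boldsymbol r)=1$ wherever it is nonzero.*

The operator $\Theta$ reverses $\boldsymbol p$, $\boldsymbol\sigma$ and $\boldsymbol s$, so it commutes with $H$. Each eigenspace therefore has a real basis. A nondegenerate eigenstate is real up to a global phase, and Eq. (2) gives $C=1$. It remains to exclude degeneracies.

We first show that, if $V$ is not constant on any disc, *no eigenfunction is separable everywhere*. Let $\psi_A,\psi_B$ be the spinors on the two sublattices and $\Pi_\pm=\Pi_x\pm i\Pi_y$. The eigenvalue equation reads

$$
(E-V)\psi_A=\Pi_-\psi_B,\qquad (E-V)\psi_B=\Pi_+\psi_A. \tag{3}
$$

Suppose that $\psi\cdot\psi\equiv0$, so that $\psi_A$ and $\psi_B$ are parallel at each point. If they are never both nonzero, there is a disc on which one vanishes and the other does not. Equation (3) then gives $V=E$ on that disc, which is excluded.

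Otherwise there is a disc on which $\psi_A=\chi\ne0$ and $\psi_B=b\chi$, with $b$ smooth and nonzero. By Eq. (3), both $\Pi_\pm\chi$ are parallel to $\chi$. Hence $\Pi_x\chi=\alpha_x\chi$ and $\Pi_y\chi=\alpha_y\chi$ for smooth scalars $\alpha_{x},\alpha_y$, and

$$
2i\lambda_{\rm R}^2s_z\chi=[\Pi_x,\Pi_y]\chi=(p_x\alpha_y-p_y\alpha_x)\chi . \tag{4}
$$

By continuity, $\chi$ is spin up throughout the disc or spin down throughout it. Then $p_x\chi$ is parallel to $\chi$, while $\lambda_{\rm R}s_y\chi$ is nonzero and orthogonal to it. This contradicts $\Pi_x\chi=\alpha_x\chi$.

We now apply the standard strategy for generic simplicity [12]. Let $B_j$ be the set of potentials having an eigenspace on which the matrix of $f_j$ is not a multiple of the identity. It is a countable union of closed sets, hence measurable. Along a line $V+tf_j$, the spectrum consists of countably many branches that are analytic for all real $t$. Their slopes at a degenerate level are the eigenvalues of that matrix [13]. At a point of $B_j$, two branches thus cross with different slopes. This happens for only countably many $t$, so $B_j$ has probability zero by (F).

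Outside all the $B_j$, suppose a level has two real orthonormal eigenfunctions $\phi,\phi'$. Every Fourier coefficient of $\phi\cdot\phi'$ and of $|\phi|^2-|\phi'|^2$ then vanishes. The eigenfunction $\psi=\phi+i\phi'$ has $\psi\cdot\psi\equiv0$, which we have shown to be impossible. This proves Result 1.

The clean system illustrates the mechanism. A plane wave $\phi_{\boldsymbol k}e^{i\boldsymbol k\cdot\boldsymbol r}$ is degenerate with its spin-flipped partner at $-\boldsymbol k$. The potential couples the two with amplitude $|V_{2\boldsymbol k}|\,|\phi_{\boldsymbol k}\cdot\phi_{\boldsymbol k}|$. The small concurrence of a clean eigenstate is thus a backscattering amplitude. It sets the splitting of the pair, but the resulting standing waves are real, and hence maximally entangled, however small it is.

***Entanglement dynamics.*** A general state evolves as $\psi(\boldsymbol r,t)=\sum_nc_ne^{-iE_nt}\phi_n(\boldsymbol r)$, with real eigenfunctions $\phi_n$. Its entanglement can fall below 1 through the relative phases. To average over time we need to know that these phases are independent.

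**Result 2.** *Almost surely, no finite set of distinct levels satisfies $\sum_nk_nE_n=0$ with nonzero integers $k_n$.*

Generic nonresonance is known for Schrödinger operators [14]. For Eq. (1) we derive it from the response of a level to a rapidly oscillating potential. This response is a local form of the velocity renormalization in graphene superlattices [15].

Let $V$ be smooth and let $E$ be a nondegenerate level with real normalized eigenfunction $\phi$. For a smooth real periodic function $h$ and $q\in(2\pi/L)\mathbb N$, set $w=h\sin(qx)/q$ and $f=\partial_xw$. Then $E(V+tf)=E+tE'_x+t^2E''_x+\dots$, with

$$
E'_x=\langle\phi,f\phi\rangle,\qquad E_x''=-\langle f\phi,Rf\phi\rangle .
$$

Here $R$ is the compact operator that equals $(H-E)^{-1}$ on the complement of $\phi$ and annihilates $\phi$. For $u=i\sigma_xw\phi$, commuting $H$ through $i\sigma_xw$ gives

$$
(H-E)u=f\phi+\eta,\qquad \eta=\sigma_z\left[2w\Pi_y\phi-i(\partial_yw)\phi\right].
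$$

Since $\phi$ is real and $\Theta$ reverses $\boldsymbol\sigma$, we have $\phi^\dagger\boldsymbol\sigma\phi=0$ at every point. It follows that $\langle\phi,u\rangle=\langle u,f\phi\rangle=0$ and $u^\dagger\eta=-2w^2\phi^\dagger\sigma_y\Pi_y\phi$. Substituting $f\phi=(H-E)u-\eta$, we find

$$
E''_x=-2\int w^2\,{\rm Re}\,(\phi^\dagger\sigma_y\Pi_y\phi)\,d^2r-\langle\eta,R\eta\rangle . \tag{5}
$$

As $q\to\infty$, $q^2w^2\to h^2/2$ and $q\eta\to0$ weakly. Compactness of $R$ gives $q^2\langle\eta,R\eta\rangle\to0$. Also $qE_x'=-\int h\sin(qx)\,\partial_x|\phi|^2\,d^2r\to0$. The same calculation applies with $x$ and $y$ exchanged. Adding the two and using the eigenvalue equation,

$$
qE'_{x},\,qE'_y\to0,\qquad q^2(E''_x+E''_y)\to-\int h^2(E-V)|\phi|^2\,d^2r . \tag{6}
$$

Now fix nonzero integers $k_1,\dots,k_m$ and $m$ disjoint intervals with rational endpoints. There are countably many such choices. Consider the open set of continuous potentials for which the endpoints avoid the spectrum and each interval contains exactly one level $E_n$, nondegenerate. On this set the functions $F_l=\sum_nk_nE_n^l$ are analytic in the supremum norm [13].

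Let $D$ be $F_1$ or any of its partial derivatives in the $\xi_j$. By (F), the event that $D=0$ and $\partial D/\partial\xi_j\neq0$ has probability zero. So, almost surely, $F_1(V)=0$ forces all these derivatives to vanish. The $f_j$ span a dense subspace, so $F_1$ then vanishes on a whole ball of potentials. We show that this cannot happen.

Suppose $F_l$ is constant on the ball, with $l\geq1$. At each smooth $V$ in the ball, its first variation gives

$$
\sum_nk_nE_n^{l-1}|\phi_n|^2\equiv0. \tag{7}
$$

Its second variation along $f$ also vanishes. We multiply this by $q^2$, add the two directions and apply Eq. (6). Because $h$ is arbitrary, $\sum_nk_nE_n^{l-1}(E_n-V)|\phi_n|^2\equiv0$. Together with Eq. (7), this gives $\sum_nk_nE_n^{l}|\phi_n|^2\equiv0$. The gradient of $F_{l+1}$ thus vanishes at smooth potentials, and by continuity on the entire ball.

By induction, Eq. (7) holds for every $l\ge1$. Integrating it over the sample gives $\sum_nk_nE_n^{l-1}=0$ for $l=1,\dots,m$. The $E_n$ are distinct, so this Vandermonde system forces all $k_n=0$. The contradiction proves Result 2.

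***Time-averaged entanglement.*** From here on we fix a potential for which Results 1 and 2 hold. An overline denotes the infinite-time average. For a continuous function $\Phi$, the mean of $\Phi(C)$ over detection events at $\boldsymbol r$ is

$$
\langle\Phi(C)\rangle_{\boldsymbol r}=\overline{|\psi|^2\,\Phi(C)}\,\Big/\,\overline{|\psi|^2}. \tag{8}
$$

Statements at a single point will refer to finite superpositions of levels, and to points with $\overline{|\psi|^2}>0$. For a plane wave $|\psi|^2$ is constant, and Eq. (8) is the time average of Ref. [5].

**Result 3.** *At every such point,*

$$
\langle C\rangle_{\boldsymbol r}\ \ge\ c_*=\pi\sqrt{\frac{3}{32(3\pi-2)}}>0.353 . \tag{9}
$$

*Moreover, $\overline{\mathcal C[\psi(t)]}\ge c_*$ for every normalized initial state.*

Define real vectors $a_n=|c_n|\phi_n(\boldsymbol r)/(\overline{|\psi|^2})^{1/2}$, so that $\sum_n|a_n|^2=1$. By Result 2 and the Kronecker–Weyl theorem, time averages equal expectations $\mathbb E$ over independent uniform phases $z_n$. With $X=\sum_nz_na_n$ and $Q=X\cdot X$, we have $\langle C\rangle_{\boldsymbol r}=\mathbb E|Q|$. Let

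$$
M=\sum_na_na_n^{\rm T},\qquad P={\rm Tr}\,M^2=\sum_{n,m}(a_n\cdot a_m)^2,\qquad S=\sum_n|a_n|^4 .
$$

The matrix $M$ is $4\times4$, positive semidefinite and of unit trace. Hence $\max(\tfrac14,S)\le P\le1$. The quantity $\mathcal N=1/S$ is the effective number of levels contributing at $\boldsymbol r$.

We use two classical inequalities, valid for all complex coefficients. They are due to Sawa [16] and Carleman [17], respectively:

$$
\Big(\mathbb E\Big|\sum_nb_nz_n\Big|\Big)^2\ge\frac\pi4\sum_n|b_n|^2,\qquad
\big(\mathbb E|b_0+b_1z+b_2z^2|\big)^2\ge|b_0|^2+\frac{|b_1|^2}2+\frac{|b_2|^2}3 .
$$

Multiplying the $z_n$ by independent random signs preserves their distribution. Averaging $Q$ over the signs leaves $\sum_n|a_n|^2z_n^2$. The triangle inequality and Sawa's inequality then give

$$
\langle C\rangle_{\boldsymbol r}^2\ge\frac\pi4S . \tag{10}
$$

For small $S$ we add the levels one at a time, following Helson's iteration of Carleman's inequality [18]. Let $X_n$ be the $n$th partial sum of $X$, $Q_n=X_n\cdot X_n$ and $y_n=\mathbb E|Q_n|$. Then

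$$
Q_n=Q_{n-1}+2z_n\,a_n\cdot X_{n-1}+z_n^2|a_n|^2 .
$$

We apply Carleman's inequality in $z_n$, and average over the other phases using the convexity of the Euclidean norm. Sawa's inequality bounds the middle term:

$$
y_n^2\ \ge\ y_{n-1}^2+2\big(\mathbb E|a_n\cdot X_{n-1}|\big)^2+\frac{|a_n|^4}3\ \ge\ y_{n-1}^2+\frac\pi2\sum_{m<n}(a_n\cdot a_m)^2+\frac{|a_n|^4}3 .
$$

Summing over $n$,

$$
\langle C\rangle_{\boldsymbol r}^2\ge\frac\pi4(P-S)+\frac S3\ge\frac\pi{16}-\Big(\frac\pi4-\frac13\Big)S . \tag{11}
$$

Adding $(\frac\pi4-\frac13)$ times Eq. (10) to $\frac\pi4$ times Eq. (11) eliminates $S$ and yields Eq. (9).

Integrating Eq. (9) against $\overline{|\psi|^2}$ gives $\overline{\mathcal C}\ge c_*$ for finite superpositions. For normalized states, $|\mathcal C[\psi]-\mathcal C[\psi']|\le2\|\psi-\psi'\|$, and this norm is conserved in time. The bound therefore extends to all initial states, which proves Result 3.

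We do not claim that $c_*$ is optimal. Four orthogonal vectors $a_n$ of equal length give $\frac14\mathbb E|z_1+z_2+z_3+z_4|\approx0.450$ [19], so the best constant for vectors in $\mathbb R^4$ lies between 0.353 and 0.450.

A sharp inequality is available for the weight $|\psi|^4$, which describes joint detection of two copies at $\boldsymbol r$. Orthogonality of the monomials in $z_n$ gives $\mathbb E|Q|^2=2P-S$ and $\mathbb E|X|^4=1+P-S$. Their ratio increases with $P$, so

$$
\frac{\overline{|\psi|^4C^2}}{\overline{|\psi|^4}}=\frac{2P-S}{1+P-S}\ \ge\
\begin{cases}1/\mathcal N,&\mathcal N\le4,\\[2pt] \dfrac{2\mathcal N-4}{5\mathcal N-4},&\mathcal N\ge4 .\end{cases} \tag{12}
$$

This root-mean-square concurrence is never below $1/2$, with equality for the same four orthogonal vectors.

***Entanglement of a many-level state.*** A wave packet generally overlaps many levels. In that limit it is at least as entangled as a state drawn uniformly from $\mathbb C^4$, whose concurrence has the density $3C\sqrt{1-C^2}$ [20].

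**Result 4.** *Let $\Phi$ be continuous, convex and nondecreasing on $[0,1]$. For any sequence of samples, states and points with $\mathcal N\to\infty$,*

$$
\liminf\,\langle\Phi(C)\rangle_{\boldsymbol r}\ \ge\ \int_0^1\Phi(C)\,3C\sqrt{1-C^2}\,dC . \tag{13}
$$

*In particular, $\liminf\langle C\rangle_{\boldsymbol r}\ge3\pi/16\approx0.589$.*

Pass to a subsequence that attains the lower limit and along which $M$ converges, with limiting eigenvalues $\mu_i$. Since $\max_n|a_n|\le S^{1/4}\to0$, Lindeberg's theorem shows that $X$ converges in distribution to a circular complex Gaussian vector. Its covariance is the limit of $M$. The bound $\mathbb E|X|^4\le2$ ensures that $\mathbb E[|X|^2\Phi(C)]$ converges as well.

The covariance is real. It can therefore be diagonalized by a real rotation, which preserves both $|X|^2$ and $Q$. The limit is

$$
\mathbb E\big[\nu\,\Phi(|Q|/\nu)\big],\qquad \nu=\sum_{i=1}^4\mu_i|\gamma_i|^2,\quad Q=\sum_{i=1}^4\mu_i\gamma_i^2, \tag{14}
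$$

with independent standard complex Gaussians $\gamma_i$.

The function $\nu\Phi(x/\nu)$ is jointly convex and is nondecreasing in $x$. In addition, $\nu$ is linear in $\mu$ and $|Q|$ is convex in $\mu$. Expression (14) is thus convex and symmetric in the $\mu_i$, and is smallest at $\mu_i=1/4$. There $\mathbb E\nu=1$, and the direction of $X$ is uniform and independent of $\nu$. This proves Eq. (13).

The value 0.59 was found in Ref. [5] as an average over all initial spinors. With disorder it becomes an asymptotic lower bound for each many-level state, including those that start out separable.

***Bell inequality violation.*** We normalize the maximal Clauser–Horne–Shimony–Holt (CHSH) value $\beta$ so that the classical bound is 1. A pure state then has $\beta=\sqrt{1+C^2}$ [21]. By Result 1, every eigenstate attains the Tsirelson bound $\beta=\sqrt2$ wherever it is nonzero, with analyzer settings adapted to the position.

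For a finite superposition, $\psi\cdot\psi$ is a trigonometric sum in $t$. Its highest frequency $2E_n$ has the nonzero coefficient $c_n^2|\phi_n(\boldsymbol r)|^2$, where $n$ is the highest level contributing at $\boldsymbol r$. The inequality is therefore violated at all times except a discrete set. Jensen's inequality with Eq. (9), and Eq. (13) with $\Phi=\sqrt{1+C^2}$, give

$$
\langle\beta\rangle_{\boldsymbol r}>1.06,\qquad \liminf_{\mathcal N\to\infty}\,\langle\beta\rangle_{\boldsymbol r}\ge\frac{3\pi}8\approx1.178 . \tag{15}
$$

A real detector averages over a region and sees a mixed state. Divide the sample into square cells of side $\ell$. Let $\mathcal C_\ell$ and $\beta_\ell$ be the concurrence and CHSH value of the cell density matrices, averaged with the detection probabilities. Restoring units, define the conserved quantity

$$
\zeta=\frac{\ell}{\pi\hbar v_{\rm F}}\big(\|H\psi\|+\max|V|+2|\lambda_{\rm R}|\big).
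$$

**Result 5.** *Every eigenstate satisfies*

$$
\mathcal C_\ell\ge1-2\zeta^2,\qquad \beta_\ell\ge\sqrt2\,\big(1-\tfrac43\zeta^2\big). \tag{16}
$$

*Every state with finite $\|H\psi\|$ satisfies $\mathcal C_\ell\ge\mathcal C[\psi]-2\zeta-\zeta^2$.*

Let $F$ be the largest fidelity of a cell density matrix with a maximally entangled state. A mixture of local unitaries turns this matrix into a Werner state of the same fidelity [22]. The concurrence and $\beta$ are convex and invariant under local unitaries. Their Werner-state values [11,21] therefore give $C\ge2F-1$ and $\beta\ge\sqrt2\,(4F-1)/3$.

Write $\psi=\psi_0+\delta$, where $\psi_0$ is the mean of $\psi$ in each cell. The Poincaré inequality on a square and the identity $\|\nabla\psi\|=\|\boldsymbol\sigma\cdot\boldsymbol p\,\psi\|$ give $\|\delta\|\le(\ell/\pi)\|\nabla\psi\|\le\zeta$. The unnormalized density matrix of a cell is $\ell^2\psi_0\psi_0^\dagger+\int\delta\delta^\dagger\,d^2r$.

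For an eigenstate, $\psi_0$ is real and so is a multiple of a maximally entangled state. The mean of $1-F$ is then at most $\zeta^2$, which gives Eq. (16). In general, a pure state has $2F-1=C$, so $\mathcal C_\ell\ge\int|\psi_0\cdot\psi_0|\,d^2r-\zeta^2$. The last claim follows from $\int|\psi\cdot\psi-\psi_0\cdot\psi_0|\,d^2r\le2\|\delta\|$.

Equation (16) guarantees a violation when $\zeta<0.468$. For $|E|+\max|V|+2|\lambda_{\rm R}|=50$ meV and $v_{\rm F}=10^6$ m/s, cells of side 19 nm suffice.

***Discussion and conclusions.*** In the Dirac–Rashba model, smooth disorder raises the concurrence of the eigenstates from $|\lambda_{\rm R}|/\sqrt{\varepsilon^2+\lambda_{\rm R}^2}$ to exactly 1. It also gives every initial state a time-averaged concurrence bounded away from zero. These bounds do not depend on the energy, the SOC strength, the disorder strength or the sample size. Those parameters do affect the level spacings, and hence the time needed to reach the averages. We have not bounded that time, and it can be long for weak SOC or weak disorder.

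The protection comes from $\Theta$. Position-dependent Rashba and Kane–Mele couplings preserve this symmetry, so nondegenerate eigenstates remain maximally entangled in their presence. Strain, magnetic fields, a sublattice mass and ordinary edges break it, and intervalley scattering lies outside the model.

Bounded perturbations $W$ within a valley have a controlled effect. Let $\psi$ be a normalized eigenstate of $H+W$, and let $\Delta$ be the distance from its energy to all levels of $H$ other than the nearest one, $E_n$. The eigenvalue equation gives $\psi=c\phi_n+\psi_\perp$ with $\|\psi_\perp\|\le\|W\|/\Delta$. Since $\phi_n$ is real,

$$
\mathcal C[\psi]\ge\Big|\int\psi\cdot\psi\,d^2r\Big|\ge|c|^2-\|\psi_\perp\|^2\ge1-\frac{2\|W\|^2}{\Delta^2}. \tag{17}
$$

The integral in Eq. (17) is the one that defines the phase rigidity of a wave function in a chaotic cavity [23].

Our results concern pure states resolved in position and valley. A thermal mixture of many levels, or a state averaged over the whole sample, need not be entangled. This points to local probes of individual levels, in phase-coherent regions far from edges, as the setting in which to look for a maximal intra-particle Bell violation in Dirac materials.
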